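# ANALYTIC URNS WITH MANY COLORS AND NO BALANCE

Claude

*Autonomous unpublished manuscript*

This article develops a singularity analysis of irreducible Pólya urns with bounded, possibly random, replacements. The number of colors is arbitrary and no balance condition is imposed. The generating function of the urn is an integral along the trajectories of a polynomial differential system, and its dominant singularity comes from their passage near a saddle point. There results a quasi-powers approximation, valid for every such urn, in a complex neighborhood whose size is governed by the second eigenvalue. Consequences are the convergence of all moments for unbalanced urns, the speed of convergence to the Gaussian limit suggested by Janson (with logarithmic corrections), and a local limit law. For strictly growing urns we also obtain a large deviation principle, whose rate function is determined by an explosion threshold. Examples show that the exponents of the speed are optimal, and that the global analyticity of the two-color theory fails with three colors.

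**0. Introduction.** We consider an urn holding balls of $r\ge2$ colors. Color $i$ has an *activity* $a_i>0$ and a random *replacement vector* $\xi_i$. At each step a ball is drawn with probability proportional to its activity. If its color is $i$, an independent copy of $\xi_i$ is added to the composition of the urn. We write $U_n$ for the composition after $n$ steps, with $U_0\neq0$ fixed, and set
$$S_n=a\cdot U_n,\qquad p_n(\theta)=\mathbb E\,e^{\theta\cdot U_n}\quad(\theta\in\mathbb C^r).$$
Three conditions are assumed throughout.

- **(H1)** Each $\xi_i$ takes finitely many values in $\mathbb Z^r$, with $\xi_{ii}\ge-1$ and $\xi_{ij}\ge0$ for $j\ne i$.
- **(H2)** The graph with an edge $i\to j$ whenever $\mathbb P(\xi_{ij}>0)>0$ is strongly connected.
- **(H3)** For every $i$, $\sum_j\xi_{ij}\ge0$ almost surely. For some $i$, the inequality is strict with positive probability.

Removal of $d_i$ balls at a time, under the usual divisibility conditions, is included: one groups the balls of color $i$ into packets of size $d_i$ and multiplies the activity by $d_i$. The urn is *balanced* if $a\cdot\xi_i$ is a constant that does not depend on $i$. We do not assume this.

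The matrix $A=(a_i\mathbb E\xi_{ij})$ has a simple eigenvalue $\lambda_1>0$ exceeding the real parts of the others, $\lambda_2,\dots,\lambda_r$. We scale the activities so that $\lambda_1=1$, and choose positive vectors $\mu,v$ with
$$\mu^{T}A=\mu^{T},\qquad Av=v,\qquad \mu\cdot a=\mu\cdot v=1.$$
Then $U_n/n\to\mu$ almost surely [Athreya and Karlin (1968), Janson (2004)]. The *index* of the urn is $\sigma=\max_{j\ge2}\Re\lambda_j<1$.

If $\sigma>0$, put $\beta=\sigma$, and let $\nu+1$ be the largest size of a Jordan block whose eigenvalue has real part $\sigma$. If $\sigma\le0$, fix any $\beta\in(0,\frac13)$ and put $\nu=0$. The basic scale of this article is
$$\omega_m=m^{\beta}(1+\log m)^{\nu}.$$

Flajolet, Gabarró and Pekari (2005), hereafter FGP, treat deterministic balanced urns with two colors and negative diagonal entries, all of which have $\sigma<-1$. Their Theorem 1 gives the generating function by quadrature, and their Theorem 2 describes its dominant singularities. Moments, a speed of convergence and large deviations follow. They doubt that these theorems have a universal extension to more colors. The algebraic half was extended by Flajolet, Dumas and Puyhaubert (2006) and by Morcrette and Mahmoud (2012), who attach a differential system to balanced urns. Morcrette (2013) gave a partial differential equation for unbalanced ones. To our knowledge, the singularity analysis has been carried out only for families whose system can be integrated.

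On the probabilistic side, Janson (2004) established limit laws in great generality. The finer questions stand as follows.

- *Moments* are understood for balanced urns [Pouyanne (2008), Janson and Pouyanne (2018), Janson (2020, 2025)]. Desmarais (2026) treats urns balanced in expectation, with a logarithmic loss at $\sigma=\frac12$. The unbalanced case is Problem 1.1 of Janson (2020, 2025).
- For the *speed* of Gaussian convergence, Janson [(2004), Remark 4.7] suggested a transition from $n^{-1/2}$ to $n^{3\sigma-3/2}$ at $\sigma=\frac13$, as found by Hwang (2003) for $m$-ary search trees. Kuntschik and Neininger (2017) give bounds for balanced two-color urns. Murahara and Tokumitsu (2026) give optimal rates for the elephant random walk, which is one such urn.
- *Large deviation* principles with variational rate functions are known for two-color urns [Franchini (2017)], and for self-interacting chains that include balanced multicolor urns [Budhiraja and Waterbury (2022), Budhiraja, Waterbury and Zoubouloglou (2025)].

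In the *first part* of the article (Section 1), we carry out the singularity analysis without integrating the system. The main result, Theorem 2, gives for every urn
$$p_n(\theta)=e^{n\Lambda^{[n]}(\theta)}\bigl(1+O(|\theta|\omega_n+n^{-\kappa})\bigr),\qquad|\theta|\le\delta/\omega_n,$$
where $\Lambda^{[n]}$ is an explicit polynomial. When $\sigma<0$, Theorem 3 gives an isolated singularity and a neighborhood of fixed size, as in FGP. In the *second part* (Sections 2 and 3), we answer the three questions above for our class of urns, the third under a growth condition, and we show by examples where the results cannot be improved.

Constants may depend on the urn, on $U_0$ and on $\beta$. The letters $c,C$ denote positive constants that may change from line to line.

**1. Analysis of a general urn.**

1.1. *The differential system.* Let $g_i(x)=x_i\,\mathbb E\,x^{\xi_i}$, in multi-index notation. This is a polynomial with nonnegative coefficients, and $g_i(0)=0$. Consider the system, in real time,
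$$X_i'=a_i\bigl(z\,g_i(X)-X_i\bigr),\qquad X(0)=x.\tag{1}$$
Let $P=(\partial_jg_i(0))$, and let $z_0\le\infty$ be the reciprocal of its spectral radius. The *basin* $\mathcal B$ is the set of $(x,z)\in\mathbb C^r\times\mathbb C$ with $|z|<z_0$ such that $X(t)$ exists for all $t\ge0$ and tends to $0$. The generating function suited to unbalanced urns is
$$G(x,z)=\sum_{n\ge0}z^n\,\mathbb E\bigl[x^{U_n}/S_n\bigr].$$
It determines the law of $U_n$, since
$$p_n(\theta)=a\cdot\nabla Q_n(\theta),\qquad Q_n(\theta):=[z^n]\,G(e^\theta,z).\tag{2}$$

THEOREM 1. *One has $z_0>1$. The basin is open. It contains $\mathbb C^r\times\{0\}$, and every $(x,z)$ with $|z|\le1$ whose trajectory meets the open unit polydisc. The integral in*
$$G(x,z)=\int_0^\infty X(t)^{U_0}\,dt\tag{3}$$
*is analytic on $\mathcal B$, and the equality holds near $\mathbb C^r\times\{0\}$.*

PROOF. The matrix $P$ is substochastic. If its spectral radius were $1$, there would be a closed class of colors in which each drawn ball is replaced by exactly one ball. This contradicts (H2) and (H3).

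For $|z|<z_0$, choose $q<1/|z|$ and a positive vector $e$ with $Pe\le qe$. In the norm $\max_i|x_i|/e_i$, small solutions of (1) decay exponentially, locally uniformly in $z$. Hence $\mathcal B$ is open and the integral is analytic on it. Clearly $\mathbb C^r\times\{0\}\subset\mathcal B$.

We now use the embedding of Athreya and Karlin (1968), in which each ball of color $i$ is drawn at rate $a_i$. Let $U(t)$ be the composition at time $t$ and $N(t)$ the number of draws so far. Write $\mathbb E_i$ when the process starts from one ball of color $i$. For $|z|\le1$ and $\max|x_j|\le1$, conditioning on the first draw gives
$$X_i(t)=\mathbb E_i\bigl[z^{N(t)}x^{U(t)}\bigr].\tag{4}$$
The number of balls tends to infinity almost surely, so $X(t)\to0$ when $\max|x_j|<1$.

By independence of the initial balls, $X(t)^{U_0}=\mathbb E[z^{N(t)}x^{U(t)}]$. The mean time spent in the state $U_n$ is $1/S_n$, so Fubini's theorem gives (3) for $|z|<1$ and $\max|x_j|<1$. The identity theorem extends it to a neighborhood of $\mathbb C^r\times\{0\}$. □

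From now on $G$ denotes the continuation (3). Since $N(1)$ takes both values $0$ and $1$ with positive probability, (4) shows that
$$((1,\dots,1),z)\in\mathcal B\qquad\text{for }|z|\le1,\ z\ne1.\tag{5}$$

In the balanced case, the substitution $X_i(t)=e^{-a_it}\mathcal X_i(z(1-e^{-t}))$ turns (1) into $\mathcal X_i'=a_ig_i(\mathcal X)$. This is the system of Flajolet, Dumas and Puyhaubert (2006), whose integration for two colors gives Theorem 1 of FGP.

We shall mostly work in the coordinates $x=e^\theta$, $z=e^\zeta$, keeping the symbols $G$ and $\mathcal B$. With $f_i(\theta)=\mathbb Ee^{\theta\cdot\xi_i}$, the system becomes
$$\Theta_i'=V_i(\Theta,\zeta):=a_i\bigl(e^\zeta f_i(\Theta)-1\bigr),\qquad\Theta(0)=\theta.\tag{6}$$
If $(\Theta(\tau),\zeta)\in\mathcal B$, then $(\theta,\zeta)\in\mathcal B$ and
$$G(\theta,\zeta)=\int_0^\tau e^{U_0\cdot\Theta(t)}\,dt+G(\Theta(\tau),\zeta).\tag{7}$$

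1.2. *The singular locus.* For $\zeta=0$, the origin is an equilibrium of (6) with linear part $A$. By (7), $G$ should be large for trajectories that linger there. We therefore look for an invariant hypersurface $\zeta=-\Lambda(\theta)$. Invariance means that
$$\mathcal R[\Lambda](\theta):=\sum_ia_i\,\partial_i\Lambda(\theta)\,\bigl(e^{-\Lambda(\theta)}f_i(\theta)-1\bigr)$$
vanishes. We solve this equation degree by degree, starting from $\Lambda_1=\mu\cdot\theta$.

Put $B=A-a\mu^{T}$. This matrix maps $\mathbb C^r$ into the hyperplane $\mu\cdot\theta=0$, where it agrees with $A$. Hence $e^{tB}=I+\int_0^te^{sA}B\,ds$, and
$$\|e^{tB}\|\le Cb(t),\qquad b(t):=e^{\beta t}(1+t)^\nu .$$
Note that $\omega_m=b(\log m)$, and that $b(s)\le b(t)e^{-\beta(t-s)}$ for $s\le t$.

Suppose that $\mathcal R[\Lambda_1+\dots+\Lambda_{j-1}]=R_j+O(|\theta|^{j+1})$, with $R_j$ homogeneous of degree $j$. This holds for $j=2$, with
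$$R_2(\theta)=\tfrac12\sum_ia_i\mu_i\,\mathbb E\bigl(\theta\cdot(\xi_i-\mu)\bigr)^2.$$
Adding a homogeneous term $\Lambda_j$ of degree $j$ replaces $R_j$ by $R_j+\nabla\Lambda_j\cdot B\theta-\Lambda_j$. As long as $j\beta<1$, this is cancelled by
$$\Lambda_j(\theta)=\int_0^\infty e^{-s}R_j(e^{sB}\theta)\,ds.\tag{8}$$
At degree $k:=\lceil1/\beta\rceil\ge2$ the integral may diverge, and we truncate it. Define
$$L=\Lambda_1+\dots+\Lambda_{k-1},\qquad J(T,\theta)=\int_0^Te^{-s}R_k(e^{sB}\theta)\,ds,\qquad\Lambda^{[m]}=L+J(\log m,\cdot).$$
Since $k\beta\ge1$, we have for $m\geq 2$
$$|J(\log m,\theta)|\le C(|\theta|\omega_m)^k\,\frac{l_m}{m},\qquad l_m:=\begin{cases}\log m&\text{if }k\beta=1,\\1&\text{otherwise.}\end{cases}\tag{9}$$

1.3. *Behavior near the singular locus.* For $m\le\infty$ and positive constants $\alpha,c_1$, let
$$\Delta_m=\{w\ne0:\ |w|\ge1/m,\ |\arg w|\le\tfrac\pi2+\alpha,\ \Re w\ge-c_1,\ |\Im w|\le\pi\}.$$
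Our main result is the following.

THEOREM 2. *Let $0<\kappa<1-\beta$. There are positive constants $\delta,\alpha,c_1,m_0$ and a constant $c_0$ such that the following holds for all real $m\ge m_0$ and all $\theta\in\mathbb C^r$ with $|\theta|\omega_m\le\delta$.*

(i) *For $w\in\Delta_m$ and $\zeta=-\Lambda^{[m]}(\theta)-w$, the point $(\theta,\zeta)$ lies in $\mathcal B$, and uniformly*
$$G(\theta,\zeta)=\log\frac1w+c_0+O\bigl(|\theta|\omega_m+|w|^\kappa\bigr).\tag{10}$$

(ii) *Uniformly for $n\ge m$,*
$$p_n(\theta)=e^{n\Lambda^{[m]}(\theta)}\Bigl(1+O\bigl((|\theta|\omega_m+m^{-\kappa})\,e^{2n/m}\bigr)\Bigr).\tag{11}$$

The proof rests on two lemmas. The first describes the curve along which trajectories leave the equilibrium. For two colors, differential systems of this kind appear in the work of Chauvin, Pouyanne and Sahnoun (2011) on limit laws.

LEMMA 1. *There is an analytic curve $\gamma(y)=-vy+O(y^2)$ such that $t\mapsto\gamma(ye^t)$ solves (6) with $\zeta=0$. For each small $\varepsilon>0$, there is $\alpha\in(0,\pi/8)$ such that $(\gamma(y),0)\in\mathcal B$ in the sector $0<|y|\le2\varepsilon$, $|\arg y|\le\frac\pi2+2\alpha$. In this sector,*
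$$G(\gamma(y),0)=\log\frac1y+c_0+O(|y|).$$

PROOF. For $j\ge2$ the matrix $jI-A$ is invertible, with inverse $O(1/j)$. Hence $y\gamma'(y)=V(\gamma(y),0)$ has a real formal solution $-vy+\gamma_2y^2+\cdots$, which converges by the classical majorant argument of Briot and Bouquet. Its second coefficient satisfies
$$(2I-A)\gamma_2=\bigl(\tfrac12a_i\,\mathbb E(\xi_i\cdot v)^2\bigr)_i.$$
The right side is positive, because $a_i\mathbb E(\xi_i\cdot v)=v_i>0$. The invertible matrix $(2I-A)^{-1}=\int_0^\infty e^{-2t}e^{tA}dt$ is nonnegative, so $\gamma_2>0$. For small $y\ne0$ with $\Re y\ge0$, the $i$th coordinate of $\gamma(y)$ therefore has real part
$$-\Re y\,(v_i-2\gamma_{2,i}\Re y)-\gamma_{2,i}|y|^2+O(|y|^3)<0.$$
By Theorem 1, $(\gamma(y),0)\in\mathcal B$.

Openness of $\mathcal B$ provides $\alpha$ for $\varepsilon\le|y|\le2\varepsilon$, and smaller values of $y$ flow into this range. Finally, (7) gives $y\frac{d}{dy}G(\gamma(y),0)=-e^{U_0\cdot\gamma(y)}=-1+O(y)$. □

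Next we straighten this curve. Let $W=-\zeta-L(\Theta)$. On the curve $(\gamma(y),0)$ one has $W=y+O(y^2)$. Let $\varphi$ be the inverse of this function of $y$, and set
$$Y=\varphi(W),\qquad\Xi=\Theta-\gamma(Y).$$
These are analytic coordinates near the origin of $(\Theta,\zeta)$-space.

On $\{\Xi=0\}$ we have $\Xi'=0$ and $Y'=Y$. On $\{Y=0\}$ we have $\Theta=\Xi$, $Y'=-\mathcal R[L](\Xi)$ and $\Xi'=B\Xi+O(|\Xi|^2)$. An analytic function vanishing on both sets is $O(|\Xi||Y|)$. Hence
$$\begin{aligned}\Xi'&=B\Xi+O(|\Xi|^2+|\Xi||Y|),\\ Y'&=Y-R_k(\Xi)+O(|\Xi|^{k+1}+|\Xi||Y|).\end{aligned}\tag{12}$$

LEMMA 2 (Passage near the saddle). *Fix $\varepsilon>0$ small enough, and let $\eta>0$ be small enough in terms of $\varepsilon$. Let $\tau\ge0$, and assume that*
$$|\Xi(0)|\,b(\tau)\le\eta,\qquad y:=e^\tau\bigl(Y(0)-J(\tau,\Xi(0))\bigr)\ \text{ satisfies }\ |y|\le2\varepsilon.$$
*Then the solution of (12) exists on $[0,\tau]$. With $d=\tau-t$, and $C$ independent of $\tau$ and $\eta$,*
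$$|\Xi(t)|+|Y(t)-ye^{-d}|\le C\eta e^{-\beta d}.$$

PROOF. Put $\Xi^0(t)=e^{tB}\Xi(0)$, so that $|\Xi^0(t)|\le C_0\eta e^{-\beta d}$ with $C_0\ge1$. Consider the largest interval starting at $0$ on which
$$|\Xi|\le2C_0\eta e^{-\beta d},\qquad|Y|\le3\varepsilon(1+d)e^{-d}.\tag{13}$$
These bounds keep the solution in the coordinate domain. They hold strictly at $t=0$, because $|J(\tau,\Xi(0))|\le C\eta^k\tau e^{-\tau}$.

On this interval, variation of constants gives
$$\begin{aligned}|\Xi-\Xi^0|&\le C\int_0^\infty b(s)\Bigl(\eta^2e^{-2\beta(d+s)}+\eta\varepsilon(1+d+s)e^{-(1+\beta)(d+s)}\Bigr)ds\\&\le C\eta^2e^{-2\beta d}+C\eta\varepsilon(1+d)e^{-(1+\beta)d}.\end{aligned}\tag{14}$$
We have $|R_k(\Xi)-R_k(\Xi^0)|\le C(\eta e^{-\beta d})^{k-1}|\Xi-\Xi^0|$ and $(k+1)\beta\ge1+\beta$. So the second equation of (12) becomes
$$Y'=Y-R_k(\Xi^0)+O\bigl(\eta(1+d)e^{-(1+\beta)d}\bigr).$$
Integrating and using the definition of $y$, we get
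$$Y(t)=ye^{-d}+\int_t^\tau e^{t-s}R_k(\Xi^0(s))\,ds+O\bigl(\eta(1+d)e^{-(1+\beta)d}\bigr).$$
The integral is $O(\eta^k\,d\,e^{-d})$ because $k\beta\ge1$. Thus
$$|Y(t)-ye^{-d}|\le C\eta(1+d)e^{-d}.\tag{15}$$
For $\varepsilon$ small, and then $\eta$ small, (14) and (15) strictly improve (13). The interval is therefore $[0,\tau]$. The conclusion follows since $\beta<1$. □

PROOF OF THEOREM 2. Fix $\varepsilon<1$ and $\alpha$ as in the two lemmas. Write $T=\log m$ and $\eta_0=|\theta|\omega_m\le\delta$.

*Small $w$.* Let $w\in\Delta_m$ with $|w|\le\varepsilon_1$, where $\varepsilon_1<\varepsilon$ is small. Put
$$\tau=\log(\varepsilon/|w|)\le T,\qquad h=|w|\log(1/|w|).$$
Since $|w|\ge1/m$, (9) gives $J(T,\theta)=O(h)$. As $W(0)=w+J(T,\theta)$, we obtain
$$Y(0)=w+J(T,\theta)+O(h^2),\qquad\Xi(0)=\theta+O(h).$$
Because $\kappa<1-\beta$, both $(1+\tau)\,h\,b(\tau)$ and $e^\tau h^2$ are $O(|w|^\kappa)$. In particular,
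$$|\Xi(0)|\,b(\tau)\le\eta:=C(\eta_0+|w|^\kappa).$$
Moreover,
$$\begin{aligned}e^\tau|J(T,\theta)-J(\tau,\theta)|&\le C\eta_0^k(T-\tau)e^{-(T-\tau)}=O(\eta),\\ e^\tau|J(\tau,\theta)-J(\tau,\Xi(0))|&\le C\eta^{k-1}\tau\,h\,b(\tau)=O(\eta).\end{aligned}$$
The number $y$ of Lemma 2 is thus $e^\tau w+O(\eta)$, and $|e^\tau w|=\varepsilon$. For $\delta$ and $\varepsilon_1$ small, $y$ lies in a fixed compact part of the sector of Lemma 1.

Lemma 2 now gives $\Theta(t)=\gamma(ye^{-d})+O(\eta e^{-\beta d})$, and shows that $(\Theta(\tau),\zeta)$ is within $O(\eta)$ of $(\gamma(y),0)$. So this point lies in $\mathcal B$. Applying (7) to both trajectories yields
$$G(\theta,\zeta)=G(\gamma(ye^{-\tau}),0)+O(\eta).$$
Since $ye^{-\tau}=w(1+O(\eta))$, Lemma 1 gives (10).

*Other $w$.* As $m\to\infty$, both $\theta$ and $\Lambda^{[m]}(\theta)$ tend to $0$ uniformly. By (5) and compactness, for $c_1$ small and $m_0$ large, the part $|w|\ge\varepsilon_1$ of $\Delta_m$ corresponds to points of a fixed compact subset of $\mathcal B$. There $G$ is bounded and (10) is trivial. This proves (i).

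*Coefficients.* We use a Hankel contour, as in Flajolet and Odlyzko (1990). By Cauchy's formula,
$$Q_n(\theta)=\frac{e^{n\Lambda^{[m]}(\theta)}}{2\pi i}\int G\,e^{nw}\,dw,$$
along the left boundary of $\Delta_m$, from $-c_1-i\pi$ to $-c_1+i\pi$. The main terms of (10) contribute $1/n+O(e^{-c_1n})$ to the normalized integral. The error term contributes:

- $O((\eta_0+m^{-\kappa})e^{n/m}/m)$ on the arc $|w|=1/m$;
- $O((\eta_0+n^{-\kappa})/n)$ on the two rays;
- $O(e^{-c_1n})$ on the vertical segments.

Hence
$$E_n(\theta):=nQ_n(\theta)e^{-n\Lambda^{[m]}(\theta)}=1+O\bigl((\eta_0+m^{-\kappa})e^{2n/m}\bigr).$$
By (2),
$$p_ne^{-n\Lambda^{[m]}}=(a\cdot\nabla\Lambda^{[m]})\,E_n+n^{-1}a\cdot\nabla E_n.$$
After halving $\delta$, Cauchy's inequalities and (9) give $\nabla E_n=O(\omega_me^{2n/m})$ and $a\cdot\nabla\Lambda^{[m]}=1+O(|\theta|+\omega_m\log m/m)$. This proves (ii). □

1.4. *Urns of negative index.* When $\sigma<0$, the matrices $e^{tB}$ are bounded and (8) defines $\Lambda_j$ for every $j$. The picture found by FGP then persists.

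THEOREM 3. *Let $\sigma<0$ and $0<\kappa<\min(1,-\sigma)$. The series $\Lambda=\sum_j\Lambda_j$ converges near $0$. For $\theta$ in a fixed complex neighborhood of $0$, the function $w\mapsto G(\theta,-\Lambda(\theta)-w)$ continues analytically to a domain $\Delta_\infty$, where*
$$G=C_1(\theta)\log\frac1w+C_2(\theta)+O(|w|^\kappa).$$
*Here $C_1,C_2$ are analytic and $C_1(0)=1$. Uniformly in a neighborhood of $0$,*
$$p_n(\theta)=C_1(\theta)\,\bigl(a\cdot\nabla\Lambda(\theta)\bigr)\,e^{n\Lambda(\theta)}\bigl(1+O(n^{-\kappa})\bigr).$$

PROOF. The matrix $A$ is invertible. So for small $\zeta$, (6) has an equilibrium $\Theta^*(\zeta)$, analytic in $\zeta$, with $\mu\cdot\Theta^*(\zeta)=-\zeta+O(\zeta^2)$. It is a saddle with one unstable direction. By the holomorphic Hadamard–Perron theorem [see Ilyashenko and Yakovenko (2008), Section 7], its local stable and unstable manifolds are analytic and depend analytically on $\zeta$.

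The union of the stable manifolds is an invariant hypersurface, tangent at the origin to $\zeta+\mu\cdot\theta=0$. It therefore has an equation $\zeta=-\Lambda(\theta)$ with $\mathcal R[\Lambda]=0$. Since $e^{tB}$ is bounded, the equation solved by (8) has only one homogeneous solution. Hence $\Lambda=\sum\Lambda_j$.

Put $\chi=a\cdot\nabla\Lambda$ and $Y=e^{-\zeta-\Lambda(\Theta)}-1$. From $\mathcal R[\Lambda]=0$ we get exactly $Y'=\chi(\Theta)Y$. Divide the vector field by $\chi$, and complete $Y$ by coordinates $\Xi\in\mathbb C^{r-1}$ that vanish on the unstable manifolds. The system becomes
$$Y'=Y,\qquad\Xi'=F(\Xi,Y,\zeta),\qquad F(0,Y,\zeta)=0,$$
and the integrand in (7) becomes $g=e^{U_0\cdot\Theta}/\chi$. The eigenvalues of $\partial_\Xi F(0)$ are $\lambda_2,\dots,\lambda_r$. So, for a suitable Hermitian product, $\Re\langle\partial_\Xi F\,e,e\rangle\le-\kappa|e|^2$ near the origin.

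By Lemma 1, the point $(\Xi,Y,\zeta)=(0,\varepsilon,0)$ lies in $\mathcal B$ for small $\varepsilon>0$. Let $\Xi_0,\zeta$ be small, with $0<|Y_0|<\varepsilon$ and $|\arg Y_0|<3\pi/4$. Follow the flow for the real time $\tau=\log(\varepsilon/|Y_0|)$, then for the bounded imaginary time $-i\arg Y_0$. One arrives near $(0,\varepsilon,0)$. Formula (7), with total time $\log(\varepsilon/Y_0)$, thus defines an analytic function $\widetilde G(\Xi_0,Y_0,\zeta)$. It equals $G$ when $\theta,\zeta$ are real and $Y_0>0$.

For $\zeta=-\Lambda(\theta)-w$ we have $Y_0=e^w-1$. Choose $\varepsilon_1$ small, and then $c_1$ and $|\theta|$ smaller. By (5), the part $|w|\ge\varepsilon_1$ of $\Delta_\infty$ lies in $\mathcal B$. The identity theorem gives $G=\widetilde G$ on the connected overlap $\varepsilon_1<|w|<2\varepsilon_1$. So $\widetilde G$ is the required continuation.

Let $\Xi^0(t)$ be the solution issued from $\Xi_0$ with $Y\equiv0$. For $0\le t\le\tau$, the contraction property and $\partial_YF=O(|\Xi|)$ give
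$$|\Xi(t)|,\ |\Xi^0(t)|\le Ce^{-\kappa t},\qquad|\Xi(t)-\Xi^0(t)|\le C|Y_0|e^{(1-\kappa)t}.$$
Omitting $\zeta$ from the notation, we deduce
$$g(\Xi,Y)-g(0,Y)=g(\Xi^0,0)-g(0,0)+O\bigl(|Y_0|e^{(1-\kappa)t}\bigr).$$
Integrate over $[0,\tau]$. The terminal values of $\widetilde G$ on the trajectories from $(\Xi_0,Y_0)$ and $(0,Y_0)$ differ by $O(e^{-\kappa\tau})$. Hence
$$\widetilde G(\Xi_0,Y_0)=\widetilde G(0,Y_0)+\int_0^\infty\bigl(g(\Xi^0(t),0)-g(0,0)\bigr)dt+O(|Y_0|^\kappa).$$
The integral is analytic in $(\Xi_0,\zeta)$, and $Y\partial_Y\widetilde G(0,Y)=-g(0,Y)$. The expansion follows, with $C_1(\theta)$ equal to $g(0,0)$ at $\zeta=-\Lambda(\theta)$. Coefficients are extracted as in Theorem 2, with an arc of radius $1/n$. □

*The balanced case.* If the urn is also balanced, then $\Lambda(\theta+sa)=\Lambda(\theta)+s$. Let $\rho=e^{-\Lambda(\theta)}$, and let $\Theta$ solve (6) with $\zeta=0$ from the point $\theta-\Lambda(\theta)a$ of the stable manifold. The substitution of Section 1.1 gives
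$$\mathcal X(z)^{U_0}=(\rho-z)^{-S_0}\exp\bigl(U_0\cdot\Theta(-\log(1-z/\rho))\bigr).$$
If $\lambda_2,\dots,\lambda_r$ are nonresonant, Poincaré's linearization theorem expands the last factor as a convergent series in the quantities $(1-z/\rho)^{-\lambda_j}$. For two colors this is the Puiseux expansion (31) of FGP.

**2. Consequences for the distribution.** Take $m=n$ in (11), with $n$ large, and reduce $\delta$ if necessary. Then
$$\log p_n(\theta)=n\Lambda^{[n]}(\theta)+H_n(\theta),\qquad|\theta|\le2\delta/\omega_n,\tag{16}$$
where $H_n$ is analytic and bounded uniformly in $n$. By Cauchy's inequalities, the terms of degree at least $j$ in $H_n$ sum to $O((|\theta|\omega_n)^j)$ for $|\theta|\le\delta/\omega_n$.

Define
$$\Omega_n=\begin{cases}\sqrt n&\text{if }\sigma<\frac12,\\ \sqrt n\,(\log n)^{\nu+1/2}&\text{if }\sigma=\frac12,\\ n^\sigma(\log n)^\nu&\text{if }\sigma>\frac12.\end{cases}$$
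These are the normalizations in the limit laws of Janson [(2004), Theorems 3.22–3.24].

COROLLARY 1 (Moments). *For some $c>0$,*
$$\sup_{n\ge2}\mathbb E\exp\bigl(c\,|U_n-n\mu|/\Omega_n\bigr)<\infty.$$
*Hence every limit law for $(U_n-n\mu)/\Omega_n$ holds with convergence of all moments. For $j\beta<1$ and $u\in\mathbb R^r$, the $j$th cumulant of $u\cdot U_n$ is $j!\,\Lambda_j(u)\,n+O(\omega_n^j)$.*

PROOF. Use (16) at $\theta=\pm c/\Omega_n$ times a coordinate vector. By (9), $n(\Lambda^{[n]}(\theta)-\mu\cdot\theta)$ is bounded in each of the three cases. The cumulants are read off from (16). □

For $\sigma\le\frac12$, set
$$\epsilon_n=\begin{cases}n^{-1/2}&\text{if }\sigma<\frac13,\\ n^{-1/2}(\log n)^{3\nu+1}&\text{if }\sigma=\frac13,\\ n^{3\sigma-3/2}(\log n)^{3\nu}&\text{if }\frac13<\sigma<\frac12,\\ (\log n)^{-3/2}&\text{if }\sigma=\frac12.\end{cases}$$

COROLLARY 2 (Speed of Gaussian convergence). *Let $u\in\mathbb R^r$, and let $M_n$ and $s_n^2$ be the mean and variance of $u\cdot U_n$. Assume one of the following:*

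(a) *$\sigma<\frac12$, and $u\cdot\xi$ is not constant as $\xi$ ranges over all possible replacement vectors;*

(b) *$\sigma=\frac12$, and $s_n\ge c\,\Omega_n$ for large $n$.*

*Then, with $\Phi$ the standard Gaussian distribution function,*
$$\sup_x\Bigl|\mathbb P\Bigl(\frac{u\cdot U_n-M_n}{s_n}\le x\Bigr)-\Phi(x)\Bigr|=O(\epsilon_n).$$

Both assumptions only express that the Gaussian limit is nondegenerate.

PROOF. Let $|u|=1$. In case (a), $R_2(u)>0$, so $\Lambda_2(u)>0$ by (8), and $s_n^2\sim2\Lambda_2(u)n$. In case (b), $k=2$ and $s_n^2=2nJ(\log n,u)+O(\omega_n^2)$. Thus $J(\log m,u)\asymp(\log m)^{2\nu+1}$ for large real $m$.

Put $K_n=n+\omega_n^3$, with an extra factor $\log n$ on the second term when $\sigma=\frac13$. Then $K_n/s_n^3\asymp\epsilon_n$ and $K_n/\omega_n=o(s_n^2)$. For real $|t|\le\delta/\omega_n$, (9) and (16) give
$$\log p_n(itu)=itM_n-\tfrac12t^2s_n^2+O(K_n|t|^3).$$
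Therefore, in this range,
$$\bigl|e^{-itM_n}p_n(itu)-e^{-t^2s_n^2/2}\bigr|\le CK_n|t|^3e^{-t^2s_n^2/4}.\tag{17}$$

Now let $\delta/\omega_n\le|t|\le t_0$, with $t_0$ small. Choose $m\le n$ with $|t|\omega_m=\delta$. By (11),
$$|p_n(itu)|\le C\exp\bigl(n\Re\Lambda^{[m]}(itu)+2n/m\bigr).$$
In case (a), $\Re\Lambda^{[m]}(itu)=-t^2\Lambda_2(u)+O(|t|^3+\log m/m)$, and $\log m/m=o(t^2)$ as $t\to0$. In case (b), $\Re\Lambda^{[m]}(itu)=-t^2J(\log m,u)\le-c\log m/m$, and $\log m/m\ge\log n/n$. So in this second range
$$|p_n(itu)|\le Ce^{-cnt^2}\ \text{ in case (a)},\qquad|p_n(itu)|\le Cn^{-c}\ \text{ in case (b)}.\tag{18}$$
The Gaussian characteristic function obeys the same bounds.

Esseen's smoothing inequality bounds the required supremum by
$$C\int_{-t_0}^{t_0}\bigl|e^{-itM_n}p_n(itu)-e^{-t^2s_n^2/2}\bigr|\frac{dt}{|t|}+\frac C{s_n}.$$
By (17) and (18), this is $O(\epsilon_n)$. □

Let $\mathcal L$ be the lattice generated by the differences of possible replacement vectors, all colors being pooled. Assume that its rank $r'$ is positive, and identify $\mathcal L$ with $\mathbb Z^{r'}$. For a fixed possible replacement $\xi^0$, the vector $Z_n=U_n-U_0-n\xi^0$ lies in $\mathcal L$.

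COROLLARY 3 (Local limit law). *Let $\sigma<\frac12$, and let $\phi_n$ be the Gaussian density on $\mathbb R^{r'}$ with the mean and covariance of $Z_n$. Then*
$$\sup_{y\in\mathbb Z^{r'}}|\mathbb P(Z_n=y)-\phi_n(y)|=O(\epsilon_n\,n^{-r'/2}).$$

PROOF. Up to a phase, the characteristic function of $Z_n$ at $t$ is $p_n(i\theta)$, where $\theta$ is a real linear function of $t$. Every $t\ne0$ gives a direction satisfying (a). By compactness, (17) and (18) hold uniformly over these directions.

Suppose that $t\in[-\pi,\pi]^{r'}$ is bounded away from $0$. Then two possible replacements give different values of $e^{i\theta\cdot\xi}$. From any single ball, some history, of length $j$ say, reaches a state containing every color. So $e^{i\theta\cdot U(1)}$ is not constant on the event $N(1)=j+1$.

By (4), every coordinate of $X(1)$ then has modulus less than $1$, for $x=e^{i\theta}$ and all $|z|\le1$. These points lie in $\mathcal B$ by Theorem 1. Compactness and (2) show that $p_n(i\theta)$ is exponentially small, uniformly in $t$. Fourier inversion now gives the error $O(K_nn^{-(r'+3)/2})$, as claimed. □

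We turn to large deviations. Call the urn *strictly growing* if there is a positive vector $e$ with $e\cdot\xi_i>0$ almost surely for all $i$. Every balanced urn is strictly growing. For real $\theta$, define the *explosion threshold*
$$\rho(\theta)=\sup\{z>0:\text{ the solution of (1) with }x=e^\theta\text{ exists for all }t\ge0\}.$$

THEOREM 4 (Large deviations). *For a strictly growing urn and every $\theta\in\mathbb R^r$,*
$$\lim_{n\to\infty}\frac1n\log p_n(\theta)=-\log\rho(\theta).$$
*Moreover, $U_n/n$ satisfies the large deviation principle with speed $n$ and convex rate function*
$$I(y)=\sup_{\theta\in\mathbb R^r}\bigl(\theta\cdot y+\log\rho(\theta)\bigr).$$

For the urns of FGP, $\rho$ is their function $sK$, and we recover their Corollary 4. In general $\rho$ is not differentiable (Proposition 2), so the lower bound does not follow from the Gärtner–Ellis theorem.

PROOF. For $\vartheta=(\theta,\zeta)\in\mathbb R^{r+1}$, let $F_i(t,\vartheta)=\mathbb E_ie^{\theta\cdot U(t)+\zeta N(t)}\in(0,\infty]$. Truncating the genealogy by generations shows that $F$ is the least nonnegative solution of the integral form of (1). So $F=X$ as long as $X$ exists. Also $F_i(t)\ge e^{-a_i(t-s)}F_i(s)$ for $s<t$, so some $F_i$ is infinite from the explosion time on.

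Let $\mathcal D_t$ be the set of $\vartheta$ for which all $F_i(t,\vartheta)$ are finite. These sets are convex, decrease with $t$, and contain the closed negative orthant. Their intersection $\mathcal D$ is the set of nonexplosion. Thus $\log\rho$ is concave, and
$$I(y)=\sup_{\vartheta\in\mathcal D}\vartheta\cdot(y,1).$$

*Upper bound.* Strict growth gives $c(j+1)\le S_j\le C(j+1)$. Given the chain $(U_j)$, the time of the $n$th draw is therefore stochastically smaller than a sum of independent exponential variables of rates $c,2c,\dots,nc$. That sum is at most $t$ with probability $(1-e^{-ct})^n$. Hence, for $\vartheta\in\mathcal D$,
$$\infty>\int_0^{t+1}X(s)^{U_0}ds\ge c'\sum_n\frac{e^{n\zeta}p_n(\theta)(1-e^{-ct})^n}{n+1}.$$
Letting $t\to\infty$ yields $\limsup n^{-1}\log p_n(\theta)\le-\log\rho(\theta)$. In particular $\rho$ is finite, and it is positive by Theorem 1. Since $U_n/n$ is bounded, Chernoff's inequality on small balls gives the large deviation upper bound.

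*Lower bound.* Fix $y$ with $I(y)<\infty$, and fix $\delta,t>0$. Let $0<\varepsilon\le\delta/(2\sqrt r)$. After $\lceil2\varepsilon n/\min_i\mu_i\rceil$ draws, with probability tending to $1$, the urn contains $\lfloor\varepsilon n\rfloor$ disjoint groups made of one ball of each color.

From that state, run the continuous-time process for time $t$. With probability at least $e^{-C\varepsilon tn}$, none of the other balls is drawn. Independently of this, the groups produce i.i.d. vectors $(U(t),N(t))$ with logarithmic Laplace transform $\Psi_t=\sum_i\log F_i(t,\cdot)$. If their sum is within $2\delta n$ of $n(y,1)$, then $|U_n/n-y|\le C\delta$, because increments are bounded. Here $C$ does not depend on $t$ or $\varepsilon$.

Cramér's lower bound for open sets requires no integrability assumption [Dembo and Zeitouni (1998), Corollary 6.1.6]. It gives
$$\liminf_n\frac1n\log\mathbb P(|U_n/n-y|\le C\delta)\ge-C\varepsilon t-\inf_{|x-(y,1)|\le\delta}\ \sup_{\vartheta\in\mathcal D_t}\bigl(\vartheta\cdot x-\varepsilon\Psi_t(\vartheta)\bigr).$$
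The last expression is affine in $x$, which ranges over a compact ball, and concave in $\vartheta$. By the minimax theorem, the infimum equals
$$\sup_{\vartheta\in\mathcal D_t}\bigl(\vartheta\cdot(y,1)-\delta|\vartheta|-\varepsilon\Psi_t(\vartheta)\bigr).$$
The event that no ball is drawn shows that $\Psi_t(\vartheta)\ge-\sqrt r|\vartheta|-Ct$. Letting $\varepsilon\to0$, we find that the lower limit is at least $-I_t$, where
$$I_t=\sup_{\vartheta\in\mathcal D_t}\bigl(\vartheta\cdot(y,1)-\tfrac\delta2|\vartheta|\bigr).$$

It remains to show that $\lim_{t\to\infty}I_t\le I(y)$. Otherwise there are $I'>I(y)\ge0$ and points $\vartheta_t\in\mathcal D_t$ with $\vartheta_t\cdot(y,1)\ge I'+\frac\delta2|\vartheta_t|$. Since $0\in\mathcal D_t$, we may shrink $\vartheta_t$ to length at most $2I'/\delta$ while keeping $\vartheta_t\cdot(y,1)\ge I'$. A limit point $\vartheta$ lies in the closure of every $\mathcal D_t$. These convex sets have a common interior point, so $\vartheta$ lies in the closure of $\mathcal D$. This contradicts $I'>I(y)$, and the lower bound is proved.

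Finally, Varadhan's lemma shows that $n^{-1}\log p_n$ converges to the Legendre transform of $I$. That transform is the finite convex function $-\log\rho$. □

**3. Two test models.** For integer vectors $u$, the speed $n^{-1/2}$ can never be improved, since by Chebyshev's inequality $u\cdot U_n$ has an atom of mass at least $c/s_n$. Our first model deals with the other regimes.

3.1. *A two-color model.* Fix $0<\sigma<1$ and $0<q<1-\sigma$. Both colors have activity $1$, and the urn starts with one ball of color 1. Each draw adds one ball. The new ball has color 1 with probability $(1+q+\sigma)/2$ if color 1 was drawn, and with probability $(1+q-\sigma)/2$ otherwise. This urn has index $\sigma$, and $\nu=0$.

PROPOSITION 1. *For this urn, $p_ne^{-n\Lambda^{[n]}}$ is not uniformly bounded on the balls $|\theta|\le r_n$ when $r_nn^\sigma\to\infty$. For $\frac13\le\sigma\le\frac12$ and $u=(1,-1)$, the supremum in Corollary 2 has exact order $\epsilon_n$.*

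PROOF. Let $D_N$ be the difference of the two counts when there are $N$ balls. Its increment is $\pm1$, with conditional mean $q+\sigma D_N/N$. Hence
$$\mathbb ED_N-\frac{qN}{1-\sigma}=\Bigl(1-\frac q{1-\sigma}\Bigr)\prod_{j<N}\Bigl(1+\frac\sigma j\Bigr)\asymp N^\sigma.$$
The gradient of $p_ne^{-n\Lambda^{[n]}}$ at $0$ is $\mathbb EU_n-n\mu$. The first assertion follows from Cauchy's inequalities.

Put $e_N=q+\sigma\mathbb ED_N/N\in[q,q+\sigma]$. Expanding the centered square and cube gives, for the cumulants of $D_N$,
$$\begin{aligned}\kappa_2(N+1)&=(1+2\sigma/N)\kappa_2(N)+1-e_N^2,\\ \kappa_3(N+1)&=(1+3\sigma/N)\kappa_3(N)-6\sigma e_N\kappa_2(N)/N-2e_N(1-e_N^2).\end{aligned}$$
So Corollary 2 applies, and $-\kappa_3(N)\ge c\sum_{j<N}(N/j)^{3\sigma}$. The standardized third cumulant $\hat\kappa$ thus satisfies $|\hat\kappa|\ge c\,\epsilon_n$.

Here $\Lambda^{[n]}$ has degree at most $3$, and $(\omega_n/s_n)^4=o(\epsilon_n)$. By (16), the standardized characteristic function satisfies, for each fixed $t$,
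$$\psi_n(t)-e^{-t^2/2}=-\tfrac i6\hat\kappa\,t^3e^{-t^2/2}+o(\epsilon_n).$$
Integrate against $t^3e^{-t^2/2}$. Estimate (17) provides domination, and the range $|t|>\delta s_n/\omega_n$ contributes $o(\epsilon_n)$. The result has modulus at least $c\,\epsilon_n$. It is also the difference of the expectations of a fixed Schwartz function under the two laws. Integration by parts bounds it by a constant times the supremum in Corollary 2. □

3.2. *A three-color model.* For the urns of FGP, $\rho$ is analytic at every real $\theta$. One might expect Theorem 3 to extend in the same way, at least for balanced urns. It does not. Take equal activities, $\xi_3=(1,1,1)$, and
$$(\xi_1,\xi_2)\text{ with marginals }\begin{cases}\xi_1=(3,0,0),\ \ \xi_2=(0,3,0)&\text{with probability }1/5,\\ \xi_1=(-1,0,4),\ \ \xi_2=(0,-1,4)&\text{with probability }4/5.\end{cases}$$
The mean replacement matrix has eigenvalues $3$, $-\frac15$ and $-\frac{11}5$.

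PROPOSITION 2. *This urn is balanced and irreducible and has negative index, but $\rho$ is not differentiable on $\mathbb R^3$.*

PROOF. For $z=5$, after a rescaling of time, (1) reads
$$X_i'=X_i^4+4X_3^4-X_i\quad(i=1,2),\qquad X_3'=5X_1X_2X_3^2-X_3.$$
A global positive solution has $X_1,X_2\le1$. If $x_3\le1/10$, it also has $X_3\le x_3e^{-t/2}$.

The equilibrium $(1,1,0)$ has Jacobian $\operatorname{diag}(3,3,-1)$. Its stable curve is tangent to the third axis and, by uniqueness, symmetric in the first two coordinates. Take $x^*=e^{\theta^*}$ on this curve, with $x_3^*>0$ small. Its trajectory $X^*$ is global and satisfies
$$E(t):=\exp\int_0^t(4X_1^{*3}-1)\,ds\ge\tfrac12e^{3t}.$$

We claim that the solution $X$ issued from $x^*+(h/2,-h,0)$ explodes for every small $h>0$. Suppose not, and put $D=X-X^*$. Between the two trajectories, the Jacobian has diagonal entries at most $3$ and off-diagonal entries $O(x_3^*e^{-t/2})$. Gronwall's lemma gives $\|D(t)\|_\infty\le2he^{3t}$. By convexity of $x^4$,
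$$D_1'\ge(4X_1^{*3}-1)D_1-Cx_3^*\,h\,e^{5t/2}.$$
Thus $D_1(t)\ge E(t)\,h\,(\frac12-Cx_3^*)\to\infty$, which is impossible. The claim follows.

So $\rho\le5$ at the perturbed points, and $\rho(\theta^*)=5$ by continuity. Suppose that $-\log\rho$ is differentiable at $\theta^*$. Its first two partial derivatives are equal by symmetry, nonnegative by monotonicity, and nonpositive by the claim. They therefore vanish, and convexity gives $\rho\le5$ on the whole plane $\theta_3=\theta_3^*$. But for $z=6$ the cube $[0,\frac12]^3$ is invariant under (1). Hence $\rho\ge6$ at some points of that plane, a contradiction. □

**4. Discussion.**

1. The closed form of FGP, and the conformal and elliptic structure built on it, are not extended here. What extends is the singularity analysis, together with its probabilistic consequences. Proposition 1 shows that the neighborhood in Theorem 2 must shrink at the rate $n^{-\sigma}$ in general. Proposition 2 shows that no global version of Theorem 3 holds for three colors.

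2. Strict growth cannot be dropped from Theorem 4. Take two colors of equal activity. Let a draw of color 2 add $(1,1)$, and let a draw of color 1 add $(1,1)$ or nothing, with probability $\frac12$ each. From $U_0=(1,0)$, the urn stays put for $n$ steps with probability $2^{-n}$. From $U_0=(1,1)$, the number of additions is binomial with parameter $\frac34$, so the rate at $0$ is $\log4$. The rate thus depends on $U_0$, whereas $\rho$ does not.

3. We have not treated reducible urns, urns that can die out, or unbounded replacements, some of which are allowed in the works on moments cited in the Introduction. The optimality of $\epsilon_n$ for $\frac13\le\sigma\le\frac12$ is shown for one family of urns with $\nu=0$. Particular urns may converge faster, and we have not proved that the powers of $\log n$ arising from Jordan blocks are attained.
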